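\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\mathop{\rm Op}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Generalized symmetries of multidimensional\\ Kolmogorov equations and their maximality\par}

\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We compute the algebra of generalized symmetries of every linear second-order evolution equation with quadratic symbol.
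The number~$n$ of space variables, the dependence on time, and the rank and signature of the diffusion matrix are arbitrary.
The linear symmetries form the $n$th Weyl algebra exactly when Kalman's controllability condition holds.
This proves a conjecture of D.R.~Popovych, S.D.~Koval and R.O.~Popovych
on the higher-dimensional analogues of the equation $u_t+xu_y=u_{xx}$.
We then show that Kolmogorov equations are extremal among all linear (ultra)parabolic evolution equations
with smooth coefficients that satisfy H\"ormander's condition.
Near a generic point, such an equation has no more linear symmetries of order at most~$m$
than a Kolmogorov equation with the same~$n$ and the same diffusion rank~$r$.
This leads to the sharp bound $\frac1{n+1}\binom{n+m}n\binom{n+m+1}n$ for their number.
We also prove that the dimension of the essential Lie invariance algebra is at most $2n+4+r(r-1)/2$
and find all equations attaining this value.
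}\par\vspace{4mm}

\section{Introduction}

Generalized symmetries are among the basic objects attached to a differential equation, see \cite[Chapter~5]{olver}.
For a linear equation, products of Lie-symmetry operators supply many of them,
and the difficulty lies in deciding whether there are others.
This has been decided, for instance, for the Laplace equation~\cite{eastwood,shap},
for the free Schr\"odinger equation~\cite{bekaert,nikitin}
and for the (1+1)-dimensional heat equation~\cite{heat}.
Less is known when the second-order part of the equation involves only some of the space variables.

The model equations of this kind are the Kolmogorov equations
\begin{gather}\label{eq:Flambda}
\mathcal F_\lambda\colon\quad
u_t+\sum_{a=1}^r\sum_{i=1}^{\lambda_a-1}x_{ai}u_{x_{a,i+1}}=\sum_{a=1}^ru_{x_{a1}x_{a1}},
\end{gather}
where $\lambda=(\lambda_1,\dots,\lambda_r)$ is a partition of the number~$n$ of space variables into $r$ positive parts.
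The partition $(1,\dots,1)$ gives the heat equation.
For the one-part partition $(n)$ we write~$\mathcal F_n$.
Thus, $\mathcal F_2$ is the equation $u_t+xu_y=u_{xx}$, whose classical symmetry analysis is given in~\cite{kbp}.

D.R.~Popovych, Koval and R.O.~Popovych~\cite{pkp} proved that, apart from those coming from linear superposition,
the generalized symmetries of~$\mathcal F_2$ are linear and form the Lie algebra associated with the second Weyl algebra.
Their proof combines a description of polynomial solutions, two nested inductions and the Shapovalov--Shirokov theorem~\cite{shap}.
In the conclusion of~\cite{pkp}, they conjectured seven properties of~$\mathcal F_n$.
Items~5 and~6 of that list extend their theorem to all~$n$.
Items~1 and~2 say that the essential Lie invariance algebra of~$\mathcal F_n$ has dimension $2n+4$,
that this is the maximum for equations with second-order part of rank one,
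and that only equations equivalent to~$\mathcal F_n$ attain it.
For $n=1$ the last claims go back to Lie, and for $n=2$ they are stated in~\cite{kbp}.
The invariance of equations of this type under centrally extended conformal Galilei algebras is known~\cite{aks,akt},
and there are related maximality theorems for higher-order variational problems~\cite{dz}.

In this paper we prove these four items as special cases of three results.
Theorem~\ref{thm:Quadratic} describes all generalized symmetries of an arbitrary evolution equation with quadratic symbol.
It includes a necessary and sufficient condition for the Weyl algebra to appear.
Theorem~\ref{thm:Comparison} concerns (ultra)parabolic evolution equations with \emph{arbitrary smooth coefficients}.
Under H\"ormander's condition, and away from a closed nowhere dense set,
the spaces~$\Lambda^m$ of linear generalized symmetries of order at most~$m$ satisfy
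\begin{gather}\label{eq:MainBound}
\dim\Lambda^m\leqslant\dim\Lambda^m(\mathcal F_\lambda)\leqslant\mathrm N(n,m):=\frac1{n+1}\binom{n+m}n\binom{n+m+1}n,
\quad m\in\mathbb N_0.
\end{gather}
Here $\lambda$ is a partition of~$n$ whose number of parts is the rank~$r$ of the diffusion matrix.
In particular, $\mathcal F_n$ is maximally symmetric in every order among the equations with $r=1$.
To the best of our knowledge, this is new even for $n=2$.
The value $\mathrm N(n,m)$ is attained by the heat equation.
It coincides with the Delong--Takeuchi--Thompson bound for Killing tensors of valence~$m$
on a Riemannian manifold of dimension $n+1$~\cite{thompson}.
Finally, Theorem~\ref{thm:Lie} bounds the dimension of the essential Lie invariance algebra for each~$r$ and settles the case of equality.

The method differs from that of~\cite{pkp}.
For a quadratic equation, the Weyl calculus turns symmetry operators into first integrals of a linear Hamiltonian system.
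This observation and the resulting $2n$ first-order operators are classical~\cite{mmt}.
The point to be proved is that controllability makes these operators a complete set of generators.
A general equation is degenerated to a Kolmogorov one in three steps, none of which decreases the number of symmetries.
The first step is a nilpotent approximation in which the drift has weight three instead of the usual two,
so that commutators become Poisson brackets.
The second is linearization along a regular extremal of an optimal control problem.
The third is another nilpotent approximation.
The second inequality in~\eqref{eq:MainBound} follows from the mixed hard Lefschetz theorem.

Section~\ref{sec:Operators} introduces quadratic equations and their Lie-symmetry operators.
Their generalized symmetries are found in Section~\ref{sec:GenSyms}.
Section~\ref{sec:Order} estimates the number of symmetries of~$\mathcal F_\lambda$ of bounded order.
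Section~\ref{sec:Max} contains the maximality theorems,
and Section~\ref{sec:Conclusion} lists the questions that are left open.

\section{Lie-symmetry operators}\label{sec:Operators}

All functions are real and smooth, and $x=(x_1,\dots,x_n)$.
On a connected open set $\Omega\subseteq\R^{1+n}$, consider the equation
\begin{gather}\label{eq:Evol}
u_t=\mathrm Hu,\qquad
\mathrm H:=\sum_{i,j}A_{ij}(t,x)\mathrm D_i\mathrm D_j+\sum_ib_i(t,x)\mathrm D_i+c(t,x).
\end{gather}
Here $\mathrm D_i$ is the total derivative with respect to~$x_i$,
and the symmetric matrix~$A$ is nonzero on a dense subset of~$\Omega$.
Let $\Upsilon$ be the associative algebra of the operators
$\mathrm Q=\sum_\alpha q_\alpha(t,x)\mathrm D^\alpha$ of finite order that satisfy $\mathrm Q_t=[\mathrm H,\mathrm Q]$.
Let $\Upsilon^m$ be its subspace of operators of order at most~$m$.
The elements of~$\Upsilon^1$ are Lie-symmetry operators.
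The Weyl algebra ${\rm W}(n,\R)$ is the algebra of differential operators on~$\R^n$ with polynomial coefficients,
and $\mathscr D(\R^n)$ is the algebra of those with smooth coefficients.

We call the equation~\eqref{eq:Evol} \emph{quadratic} if $A=A(t)$, $b=B(t)x+b^0(t)$
and $c$ is a polynomial in~$x$ of degree at most two, where $t$ runs through an open interval~$I$.
Its \emph{defect} $\delta(J)$ on a subinterval $J\subseteq I$ is the dimension of the solution space of the system
\begin{gather}\label{eq:Defect}
\dot\xi=B^{\mathsf T}\xi,\quad A\xi=0,\qquad \xi\colon J\to\R^n.
\end{gather}
For constant~$A$ and~$B$, the defect equals $n-\mathop{\rm rank}(A,BA,\dots,B^{n-1}A)$.
Its vanishing is then Kalman's controllability condition.

For a function $q(t,x,\xi)$ that is polynomial in $\xi\in\R^n$,
let $\Op(q)$ be the operator obtained from $\exp(\frac12\p_x\cdot\p_\xi)q$
by placing the~$\xi_i$ to the right of the coefficients and replacing them by~$\mathrm D_i$.
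This Weyl quantization is a bijection between polynomials of degree at most~$m$ in~$\xi$ and operators of order at most~$m$.
For a quadratic equation we have $\mathrm H=\Op(h)$ with
$h=\xi\cdot A\xi+b\cdot\xi+c-\frac12\mathop{\rm tr}B$.
We put $\{f,g\}:=f_\xi\cdot g_x-f_x\cdot g_\xi$.

\begin{lemma}\label{lem:Weyl}
For a quadratic equation, $\Op(q)\in\Upsilon$ if and only if $q_t=\{h,q\}$,
that is, if and only if $q$ is a first integral of the system
\begin{gather}\label{eq:Ham}
\dot x=-h_\xi,\qquad \dot\xi=h_x.
\end{gather}
\end{lemma}

\begin{proof}
The operator $T:=\exp(\frac12\p_x\cdot\p_\xi)$ satisfies
$x_iTq=T(x_iq-\frac12q_{\xi_i})$ and $\xi_iTq=T(\xi_iq-\frac12q_{x_i})$.
For any function~$\ell$ that is affine in $(x,\xi)$, it follows that
\[
\Op(\ell)\Op(q)=\Op\big(\ell q+\tfrac12\{\ell,q\}\big),\qquad
\Op(q)\Op(\ell)=\Op\big(\ell q-\tfrac12\{\ell,q\}\big).
\]
Hence $\Op(\ell^2)=\Op(\ell)^2$ and $[\Op(\ell^2),\Op(q)]=\Op(\{\ell^2,q\})$.
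The squares~$\ell^2$ span the polynomials of degree at most two, so $[\mathrm H,\Op(q)]=\Op(\{h,q\})$.
\end{proof}

Fix $t_0\in I$ and let $\phi_t$ be the flow of~\eqref{eq:Ham} from time~$t_0$ to time~$t$.
It is an affine symplectic transformation of~$\R^{2n}$, whose linear part we denote by~$\Phi_t$.
By Lemma~\ref{lem:Weyl}, we have the $2n$ Lie-symmetry operators
\begin{gather}\label{eq:Generators}
\Op(x_i\circ\phi_t^{-1}),\quad \Op(\xi_i\circ\phi_t^{-1}),\qquad i=1,\dots,n.
\end{gather}
We will also use the Lagrangian subspaces $\Pi_t:=\Phi_t^{-1}(\{0\}\times\R^n)$.

\begin{lemma}\label{lem:Span}
The space $\sum_{t\in J}\Pi_t$ is the skew-orthogonal complement of $\bigcap_{t\in J}\Pi_t$ and has codimension~$\delta(J)$.
\end{lemma}

\begin{proof}
The first claim holds because each~$\Pi_t$ is Lagrangian.
The intersection consists of the initial values of those solutions of the system
$\dot x=-2A\xi-Bx$, $\dot\xi=B^{\mathsf T}\xi+c_{xx}x$ for which $x=0$ on~$J$.
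These correspond exactly to the solutions of~\eqref{eq:Defect}.
\end{proof}

For~$\mathcal F_\lambda$, the system~\eqref{eq:Ham} reads
\[
\dot x_{a1}=-2\xi_{a1},\quad \dot x_{a,i+1}=x_{ai},\quad \dot\xi_{ai}=-\xi_{a,i+1}\quad(i<\lambda_a),\quad \dot\xi_{a\lambda_a}=0.
\]
Thus, the defect vanishes on every interval.
Differentiation along this system shows that $\Upsilon$ contains the operators
\begin{gather}\label{eq:P}
\mathrm P^{aj}:=\sum_{i=1}^{\lambda_a}\Big(\varphi^{(\lambda_a-i)}\mathrm D_{ai}
+\tfrac12(-1)^{i-1}\varphi^{(\lambda_a+i-1)}x_{ai}\Big),\qquad \varphi:=t^j,\quad 0\leqslant j<2\lambda_a.
\end{gather}
At $t=0$ they reduce, up to nonzero factors, to the operators~$\mathrm D_{ai}$ and~$x_{ai}$.
Hence they are proportional to the operators~\eqref{eq:Generators} with $t_0=0$.
For~$\mathcal F_2$ they are the operators $\mathrm P^0$,~\dots,~$\mathrm P^3$ of~\cite{pkp}.

\section{Generalized symmetries}\label{sec:GenSyms}

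The generalized symmetries of the equation~\eqref{eq:Evol} are represented
by the vector fields $\eta\p_u$, where $\eta$ depends on $t$, $x$ and finitely many derivatives $u_\alpha$ with respect to~$x$,
and satisfies
\[
(\hat{\mathrm D}_t-\mathrm H)\eta=0,\qquad
\hat{\mathrm D}_t:=\p_t+\sum_\alpha(\mathrm D^\alpha\mathrm Hu)\p_{u_\alpha},
\]
see \cite[Section~5.1]{olver}.
As in~\cite{pkp}, we denote their algebra by~$\Sigma$.
Its ideal~$\Sigma^{-\infty}$ consists of the fields $f(t,x)\p_u$, where $f$ solves~\eqref{eq:Evol}.
The linear symmetries form the subalgebra $\Lambda=\{(\mathrm Qu)\p_u\mid\mathrm Q\in\Upsilon\}$.
The map $\mathrm Q\mapsto-(\mathrm Qu)\p_u$ is an isomorphism onto~$\Lambda$ from the Lie algebra~$\Upsilon^{(-)}$ associated with~$\Upsilon$.
We write~$\Lambda^m$ for the image of~$\Upsilon^m$.

The next lemma replaces the Shapovalov--Shirokov theorem and needs no finiteness hypothesis.
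Its proof is in the spirit of the symbolic method for integrable equations~\cite{sanders}.

\begin{lemma}\label{lem:Affine}
For every equation~\eqref{eq:Evol}, we have $\Sigma=\Lambda\ltimes\Sigma^{-\infty}$.
\end{lemma}

\begin{proof}
Let $\eta\p_u\in\Sigma$.
Introduce two more dependent variables~$v$ and~$w$ subject to the same equation,
and extend~$\mathrm D_i$ and~$\hat{\mathrm D}_t$ to them.
Since the equation is linear, the derivations $\sum v_\alpha\p_{u_\alpha}$ and $\sum w_\alpha\p_{u_\alpha}$
commute with $\hat{\mathrm D}_t-\mathrm H$.
Therefore,
\[
(\hat{\mathrm D}_t-\mathrm H)\sum_{\alpha,\beta}\eta_{u_\alpha u_\beta}v_\alpha w_\beta=0.
\]
Suppose that some $\eta_{u_\alpha u_\beta}$ is not identically zero, and let $s$ be the largest value of $|\alpha|+|\beta|$ for which this happens.
Collect the terms of total order $s+2$ in $(v,w)$, and write $\xi^\alpha\zeta^\beta$ for $v_\alpha w_\beta$.
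The terms in which both new derivatives fall on the same factor cancel, and we obtain
\[
(\xi\cdot A\zeta)\sum_{|\alpha|+|\beta|=s}\eta_{u_\alpha u_\beta}\xi^\alpha\zeta^\beta=0.
\]
The sum thus vanishes wherever $A\ne0$, and hence everywhere, which contradicts the choice of~$s$.
So $\eta=\mathrm Qu+f(t,x)$, and the invariance condition splits into $\mathrm Q_t=[\mathrm H,\mathrm Q]$ and $f_t=\mathrm Hf$.
\end{proof}

\begin{theorem}\label{thm:Quadratic}
Consider a quadratic equation on $I\times\R^n$ with defect $\delta:=\delta(I)$.
Then $\Sigma=\Lambda\ltimes\Sigma^{-\infty}$ with $\Lambda\simeq\Upsilon^{(-)}$,
the algebra~$\Upsilon$ is generated by Lie-symmetry operators, and
\[
\Upsilon\simeq\mathscr D(\R^\delta)\otimes{\rm W}(n-\delta,\R).
\]
The following conditions are equivalent:
\begin{itemize}\itemsep=0ex
\item[\rm(i)] $\delta=0$;
\item[\rm(ii)] $\Upsilon\simeq{\rm W}(n,\R)$;
\item[\rm(iii)] $\dim\Lambda^m<\infty$ for some, equivalently for every, $m\in\mathbb N_0$.
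\end{itemize}
When they hold, the ordered monomials in the operators~\eqref{eq:Generators} form a basis of~$\Upsilon$.
If the defect vanishes on every subinterval of~$I$, then they form a basis of~$\Upsilon$
on every connected open subset of $I\times\R^n$.
\end{theorem}

\begin{proof}
The splitting of~$\Sigma$ is Lemma~\ref{lem:Affine}.
The first integrals of~\eqref{eq:Ham} are the functions $q=f\circ\phi_t^{-1}$ with $f\in C^\infty(\R^{2n})$.
Such a function is a polynomial of degree at most~$m$ in~$\xi$ if and only if
\begin{gather}\label{eq:OrderCondition}
\p_v^{m+1}f=0\quad\mbox{for all}\quad v\in\Pi_t,\quad t\in I,
\end{gather}
where $\p_v$ is the directional derivative.
By Lemma~\ref{lem:Weyl}, the evaluation $\Op(q)\mapsto\Op(q)|_{t=t_0}=\Op(f)$
is thus an injective algebra homomorphism from~$\Upsilon$ to~$\mathscr D(\R^n)$.
Its image is described by~\eqref{eq:OrderCondition}.

The space $\bigcap_t\Pi_t$ lies in $\Pi_{t_0}=\{x=0\}$.
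By Lemma~\ref{lem:Span}, after a constant linear change of~$x$ we have
$U:=\sum_t\Pi_t=\{x_1=\dots=x_\delta=0\}$.
Choose a basis of~$U$ from $\bigcup_t\Pi_t$.
If $f$ satisfies~\eqref{eq:OrderCondition}, then it has degree at most~$m$ along each basis vector.
Hence it is a polynomial of degree at most $2nm$ in $(x_{\delta+1},\dots,x_n,\xi)$,
with coefficients smooth in $(x_1,\dots,x_\delta)$.
Conversely, every polynomial in these variables with such coefficients satisfies~\eqref{eq:OrderCondition} for some~$m$, since $\Pi_t\subseteq U$.
The image of the evaluation is therefore $\mathscr D(\R^\delta)\otimes{\rm W}(n-\delta,\R)$.

This algebra is generated by~$x_i$, $\mathrm D_i$ and the functions of $(x_1,\dots,x_\delta)$.
The first two families come from~\eqref{eq:Generators}.
The last one comes from~$\Upsilon^0$ by~\eqref{eq:OrderCondition}.
If $\delta>0$, then $\Upsilon^0$ is infinite-dimensional and contains zero divisors, so (ii) and (iii) fail.
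If $\delta=0$, we obtain~(ii) and the stated basis, and the inequality $\deg f\leqslant2nm$ gives~(iii).

Now let the defect vanish on all subintervals, and let $\Op(q)$ be a symmetry operator of order at most~$m$ on a connected open set~$\Omega$.
Take any point $(t_0,x^0)\in\Omega$ and use its time coordinate as the initial time.
For $t$ in a small interval $J\ni t_0$, we have $q(t,\phi_t(\cdot))=f$ on a small ball centered at $(x^0,0)$.
The function~$f$ satisfies~\eqref{eq:OrderCondition} for $t\in J$, so it is a polynomial because $\delta(J)=0$.
Since $q$ is polynomial in~$\xi$, the operator $\Op(q)$ coincides near $(t_0,x^0)$ with a global symmetry operator.
Two global symmetry operators that agree on an open set are equal,
because their coefficients are polynomial in~$x$ and the evaluation at any time is injective.
The connectedness of~$\Omega$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:Flambda}
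On any connected open set, the algebra of generalized symmetries of~$\mathcal F_\lambda$ is $\Lambda\ltimes\Sigma^{-\infty}$ with
$\Lambda\simeq{\rm W}(n,\R)^{(-)}$.
A basis of~$\Lambda$ consists of the fields $(\mathrm Qu)\p_u$,
where $\mathrm Q$ runs through the ordered monomials in the operators~\eqref{eq:P}.
\end{corollary}

For $\lambda=(2)$ this is the main theorem of~\cite{pkp}.
For $\lambda=(n)$ it proves items~5 and~6 of the conjecture stated there.

\section{Symmetries of bounded order}\label{sec:Order}

In this section the equation is~$\mathcal F_\lambda$ and $t_0=0$.
We call~$i$ the \emph{level} of the coordinate~$x_{ai}$.
The matrix~$A$ is the projection onto level one, and $B$ raises the level by one.
The flow is
\[
\phi_t(x,\xi)=\big({\rm e}^{-tB}(x-G(t)\xi),\ {\rm e}^{tB^{\mathsf T}}\xi\big),\qquad
G(t):=2\int_0^t{\rm e}^{sB}A\,{\rm e}^{sB^{\mathsf T}}{\rm d}s.
\]
Since the defect vanishes, $G(t)-G(s)$ is positive definite for $t>s$.
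For $s>0$, let $\Delta_s$ be the diagonal matrix acting on level~$i$ as $s^{i-1/2}$.
Then
\begin{gather}\label{eq:G}
G(st)=\Delta_sG(t)\Delta_s,\qquad G(t+s)-G(s)={\rm e}^{sB}G(t)\,{\rm e}^{sB^{\mathsf T}}.
\end{gather}

For a symmetric matrix~$G$, put $\nabla_G:=(G\xi)\cdot\p_x$.
These operators commute with each other.
By the proof of Theorem~\ref{thm:Quadratic}, we can identify~$\Upsilon^m$ with the space of polynomials $f(x,\xi)$ for which
$f(x+G(t)\xi,\xi)=\exp(\nabla_{G(t)})f$ has degree at most~$m$ in~$\xi$ for all~$t$.

Let $\mathscr P_{i,j}$ be the space of polynomials that are homogeneous of degree~$i$ in~$x$ and of degree~$j$ in~$\xi$.
By~\eqref{eq:G}, $G(t)^{-1}\to0$ as $t\to+\infty$, so $\Pi_t=\{x=G(t)\xi\}$ tends to $\{\xi=0\}$.
Taking $t=0$ and $t\to+\infty$ in~\eqref{eq:OrderCondition}, we get
\begin{gather}\label{eq:Bidegree}
\Upsilon^m\subseteq\bigoplus_{i,j\leqslant m}\mathscr P_{i,j}.
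\end{gather}

\begin{lemma}\label{lem:FirstOrder}
$\dim\Lambda^1(\mathcal F_\lambda)\leqslant2n+1+r(r-1)/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Bidegree}, the space~$\Upsilon^1$ is spanned by the affine functions and the forms $\xi\cdot Mx$ with $M$ in
\[
\mathfrak m:=\{M\mid MG(t)+G(t)M^{\mathsf T}=0\mbox{ for all }t\}.
\]
Since $G(1)$ is positive definite, $\mathfrak m$ contains no nonzero nilpotent matrices.
By~\eqref{eq:G}, it is invariant under conjugation by~$\Delta_s$ and by~${\rm e}^{sB}$.
The first invariance shows that, for each~$k$, the part of $M\in\mathfrak m$ that shifts levels by~$k$ belongs to~$\mathfrak m$.
For $k\ne0$ this part is nilpotent and hence zero.
The second invariance gives $[B,M]\in\mathfrak m$.
This matrix shifts levels by one, so it vanishes.
Thus, $M$ is determined by its $r\times r$ block on level one.
That block is skew-symmetric because $\dot G(0)=2A$.
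\end{proof}

For higher orders we use Timorin's mixed hard Lefschetz theorem~\cite{timorin}, see also \cite[Proposition~2.1(a)]{dinh}.
It states that \emph{exterior multiplication by a product of $N-p-q$ strictly positive constant $(1,1)$-forms on~$\mathbb C^N$
is injective on constant $(p,q)$-forms}.

\begin{lemma}\label{lem:Lefschetz}
Let $G_1$, \dots, $G_s$ be definite symmetric matrices, and let $j\geqslant0$ and $i=j+s$.
Then the map $\nabla_{G_1}\cdots\nabla_{G_s}\colon\mathscr P_{i,j}\to\mathscr P_{j,i}$ is bijective.
\end{lemma}

\begin{proof}
We may assume that all the matrices are positive definite.
On~$\mathbb C^n$, put ${\rm d}z:={\rm d}z_1\wedge\dots\wedge{\rm d}z_n$ and
$\omega_G:=\sqrt{-1}\sum G_{kl}\,{\rm d}z_k\wedge{\rm d}\bar z_l$.
The linear map
\[
x_k\mapsto\iota_{\p_{z_k}}{\rm d}z,\qquad \xi_l\mapsto-\sqrt{-1}\,{\rm d}\bar z_l\wedge{\rm d}z
\]
is injective and takes~$\nabla_G$ to multiplication by~$\omega_G$.
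Regard polynomials of degree $d:=i+j$ as symmetric tensors and apply this map to each tensor factor.
This embeds them in the space of forms on $(\mathbb C^n)^d$, and $\mathscr P_{i,j}$ goes to forms of bidegree $(nd-i,j)$.
The derivation~$\nabla_G$ becomes multiplication by the sum of the $d$ copies of~$\omega_G$,
which is strictly positive for positive definite~$G$.
Since $nd-(nd-i)-j=s$, Timorin's theorem gives injectivity.
The two spaces have the same dimension.
\end{proof}

\begin{theorem}\label{thm:Dim}
For every partition~$\lambda$ of~$n$ and every~$m$, we have $\dim\Lambda^m(\mathcal F_\lambda)\leqslant\mathrm N(n,m)$.
Equality holds for the heat equation.
\end{theorem}

\begin{proof}
The space~$\Upsilon^m$ is graded by the total degree of polynomials.
It contains all polynomials of degree at most~$m$.
By~\eqref{eq:Bidegree}, it remains to consider the degrees $m+k$ with $1\leqslant k\leqslant m$.
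Put $s:=m-k+1$ and $\nabla_t:=\nabla_{G(t)}$.
The candidates of degree $m+k$ are the sums $f=f_1+\dots+f_s$ with $f_j\in\mathscr P_{k-1+j,m+1-j}$.
The component of $\exp(\nabla_t)f$ in $\mathscr P_{k-1,m+1}$ is
\[
R_tf:=\sum_{j=1}^s\frac1{j!}\nabla_t^jf_j,
\]
and it vanishes for all~$t$ if $f\in\Upsilon^m$.

We claim that the map $f\mapsto(R_1f,\dots,R_sf)$ from the space of candidates to $(\mathscr P_{k-1,m+1})^s$ is surjective.
Fix $i\in\{1,\dots,s\}$ and, with an indeterminate~$y$, expand
\[
y\prod_{1\leqslant l\leqslant s,\ l\ne i}(y-\nabla_l)=\sum_{j=1}^sy^j\pi_j.
\]
Here $\pi_j$ is homogeneous of degree $s-j$ in the commuting operators~$\nabla_l$.
For $g\in\mathscr P_{m,k}$, the polynomials $f_j:=j!\,\pi_jg$ have the required bidegrees, and
\[
R_lf=0\quad(l\ne i),\qquad R_if=\nabla_i\prod_{l\ne i}(\nabla_i-\nabla_l)\,g.
\]
The last operator is a product of $s$ operators~$\nabla_G$ with definite~$G$.
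Its composition with $\nabla_1\colon\mathscr P_{m+1,k-1}\to\mathscr P_{m,k}$ is bijective by Lemma~\ref{lem:Lefschetz}.
So it maps $\mathscr P_{m,k}$ onto $\mathscr P_{k-1,m+1}$, which proves the claim.

We have $\dim\mathscr P_{i,j}=\gamma_i\gamma_j$ with $\gamma_j:=\binom{n+j-1}j$.
Summation over all degrees gives
\begin{align*}
\dim\Upsilon^m&\leqslant\bigg(\sum_{j=0}^m\gamma_j\bigg)^2-\gamma_{m+1}\sum_{k=1}^m(m-k+1)\gamma_{k-1}\\
&=\binom{n+m}n^2-\binom{n+m}{n-1}\binom{n+m}{n+1}=\mathrm N(n,m).
\end{align*}

For the heat equation, $\nabla_t=t\nabla_1$, so $R_tf$ is a polynomial in~$t$ of degree at most~$s$ that vanishes at $t=0$.
If it also vanishes at $t=1,\dots,s$, then $\nabla_1^jf_j=0$ for all~$j$, and this implies $f\in\Upsilon^m$.
Hence equality holds.
\end{proof}

\begin{remark}\label{rem:Casimir}
For~$\mathcal F_n$, a solution of~\eqref{eq:Ham} is determined by its last $x$-component,
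which is an arbitrary polynomial in~$t$ of degree at most $2n-1$.
The space~$\Pi_t$ consists of the polynomials having~$t$ as a root of multiplicity at least~$n$.
A form of degree~$d$ belongs to~$\Upsilon^m$ exactly when it vanishes to order at least $d-m$ on every~$\Pi_t$.
For $n=2$ and $d>m$, this means divisibility by the $(d-m)$th power of the discriminant of a cubic.
This explains the role played in~\cite{pkp} by the Casimir operator, which has degree four and order three.
\end{remark}

\section{Maximality of Kolmogorov equations}\label{sec:Max}

\subsection{Nilpotent approximations}

On a connected open set $\Omega\subseteq\R^{1+n}$, consider an equation in H\"ormander's form,
\begin{gather}\label{eq:L}
\mathrm Lu=0,\qquad \mathrm L:=X_1^2+\dots+X_r^2-Y+c,
\end{gather}
where $r\geqslant1$, $c$ is a function, $X_1$, \dots, $X_r$, $Y$ are vector fields, and the~$X_a$ are pointwise linearly independent.
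It is an \emph{evolution} equation if $X_at=0$ and $Yt=1$.
Every equation~\eqref{eq:Evol} with a positive semidefinite matrix~$A$ of constant rank~$r$ is locally of this form.

For $\kappa\in\{0,1\}$, give each~$X_a$ the weight~$1$ and $Y$ the weight $2+\kappa$.
Let $E_j(p)$ be the span of the values at~$p$ of those fields and iterated brackets whose weight is at most~$j$.
We call~$p$ \emph{regular} if, for both values of~$\kappa$,
all $E_j$ have constant rank near~$p$ and $E_j(p)$ is the whole tangent space for large~$j$.
H\"ormander's condition says that the fields and their brackets span the tangent space.
If it holds on a dense set, then the regular points form an open dense set.
From now on, \emph{all points of~$\Omega$ are assumed regular}.

We use $\kappa=1$ only for evolution equations.
We use $\kappa=0$ under the weaker assumption that
\begin{gather}\label{eq:Transversal}
Y(p)\notin\big\langle X_a(p),\,[X_a,X_{a'}](p)\mid a,a'=1,\dots,r\big\rangle\quad\mbox{for all}\quad p\in\Omega.
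\end{gather}

Recall the nilpotent approximation~\cite{choi,rs}.
The space $\mathfrak n=\bigoplus_j\mathfrak n_j$ with $\mathfrak n_j:=E_j(p)/E_{j-1}(p)$
is a graded nilpotent Lie algebra generated by the classes~$\hat X_a$ and~$\hat Y$.
We identify it with the algebra of left-invariant vector fields on its simply connected group.
Among the fields and their brackets, choose a local frame $Z_0=Y$, $Z_1$, \dots, $Z_n$ adapted to the filtration, with weights $w_0$, \dots, $w_n$.
Introduce the coordinates $z\mapsto\exp(\sum z_jZ_j)p$, which depend smoothly on~$p$, and give~$z_j$ the weight~$w_j$.
Then the parts of lowest weight in the Taylor series of~$X_a$ and~$Y$
are the fields~$\hat X_a$ and~$\hat Y$ written in exponential coordinates.

Under our assumptions, $\mathfrak n=\R\hat Y\ltimes\mathfrak n'$, where $\mathfrak n'$ is the ideal generated by the~$\hat X_a$.
Write the group elements as $\exp(t\hat Y)\exp x$ with $x\in\mathfrak n'\simeq\R^n$.
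This change of coordinates is polynomial with polynomial inverse, and $t=z_0$.
In the new coordinates, the~$\hat X_a$ are left-invariant fields on $\exp\mathfrak n'$,
and $\hat Y=\p_t+X_0$ with $X_0(x)=-[\hat Y,x]$.
Thus, the operator $\hat{\mathrm L}:=\sum\hat X_a^2-\hat Y$ defines an autonomous evolution equation.

\begin{lemma}\label{lem:Abelian}
If $\mathfrak n'$ is abelian, then in suitable linear coordinates on~$\mathfrak n'$
the equation $\hat{\mathrm L}u=0$ is~$\mathcal F_\lambda$ for a partition~$\lambda$ of~$n$ into $r$ parts.
\end{lemma}

\begin{proof}
A constant orthogonal change of the~$\hat X_a$ preserves~$\hat{\mathrm L}$.
So we may assume that this basis of~$\mathfrak n_1$ is adapted to the flag of the subspaces $\mathfrak n_1\cap\ker(\ad\hat Y)^j$.
Then the nonzero elements $(-\ad\hat Y)^{i-1}\hat X_a$ with a fixed~$i$ are linearly independent,
and those with different~$i$ have different weights.
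Together they span~$\mathfrak n'$, since it is abelian.
In the corresponding coordinates, $\hat X_a=\p_{x_{a1}}$ and $X_0=\sum x_{ai}\p_{x_{a,i+1}}$.
\end{proof}

Next we pass to leading terms in the determining equations.
Expand a differential operator of bounded order into a formal series in the monomials $z^\alpha\p_z^\beta$,
and identify it with its full symbol by writing~$\zeta$ for~$\p_z$.
Put
\[
\deg z_j:=w_j,\qquad \deg\zeta_j:=-w_j-\kappa.
\]
For bounded order, the degrees are bounded below and the homogeneous components are finite-dimensional.
The symbol of the composition of operators with symbols~$f$ and~$g$ is $\sum_\beta\p_\zeta^\beta f\,\p_z^\beta g/\beta!$.
For homogeneous~$f$ and~$g$, the term with index~$\beta$ has degree $\deg f+\deg g+\kappa|\beta|$.
We consider two linear systems of the form $\mathrm T(\cdot)=0$.
In both, $\hat{\mathrm T}_p$ denotes the part of~$\mathrm T$ of lowest degree at~$p$.

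\medskip\noindent\emph{The case $\kappa=1$.}
The unknown is an operator~$\mathrm Q$ of order at most~$m$ in the space derivatives, and $\mathrm T(\mathrm Q):=[\mathrm L,\mathrm Q]$.
The solution space is~$\Upsilon^m$.
Since $Z_0t=1$ and $Z_jt=0$ for $j>0$, the coordinate~$z_0$ is the original time shifted by a constant.
Hence the symbol of~$\mathrm Q$ does not involve~$\zeta_0$.
The lowest component of~$\mathrm L$ has degree~$-4$ and equals $\sum\langle\zeta,\hat X_a\rangle^2-\langle\zeta,\hat Y\rangle$.
By the composition formula, $\hat{\mathrm T}_p$ is the Poisson bracket with this function and has degree~$-3$.
In the coordinates $(t,x)$ on the group, the polynomial kernel of~$\hat{\mathrm T}_p$ is therefore
the space~$\mathscr I^m_p$ of polynomial first integrals $q(t,x,\xi)$, of degree at most~$m$ in~$\xi$, of the system~\eqref{eq:Ham} with
\begin{gather}\label{eq:hNil}
h=\sum_{a=1}^r\langle\xi,\hat X_a\rangle^2-\langle\xi,X_0\rangle.
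\end{gather}

\noindent\emph{The case $\kappa=0$.}
The unknowns are a function~$\mu$ and an operator $\mathrm Q=V+g$, where $V$ is a vector field and $g$ is a function.
We put $\mathrm T(\mathrm Q,\mu):=[\mathrm L,\mathrm Q]-\mu\mathrm L$.
For a solution, $\mu$ is determined by~$V$.
The solutions correspond to the Lie symmetries $V-gu\p_u$ of~\eqref{eq:L}
and form its \emph{essential Lie invariance algebra}~$\mathfrak g^{\rm ess}$.
Here $\hat{\mathrm T}_p(\mathrm Q,\mu)=[\hat{\mathrm L},\mathrm Q]-\mu\hat{\mathrm L}$ has degree~$-2$.
Its polynomial kernel~$\hat{\mathfrak g}_p$ is the algebra of polynomial essential Lie symmetries of the equation $\hat{\mathrm L}u=0$.

\begin{lemma}\label{lem:Leading}
In either case, suppose that the polynomial kernel of~$\hat{\mathrm T}_p$ is finite-dimensional for all $p\in\Omega$.
Then, for each~$p$, the lowest components at~$p$ of the solutions on~$\Omega$
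span a subspace of $\ker\hat{\mathrm T}_p$ whose dimension is that of the solution space.
\end{lemma}

\begin{proof}
The lowest component of a solution lies in $\ker\hat{\mathrm T}_p$.
Filtering the solution space by the lowest degree at~$p$,
we see that it suffices to show that a solution with zero Taylor series at some point vanishes identically.

Let $\mathrm Q_k(p')$ be the component of degree~$k$ of a solution at a point~$p'$ near~$p$.
The determining system expresses $\hat{\mathrm T}_{p'}\mathrm Q_k(p')$ linearly in terms of the $\mathrm Q_j(p')$ with $j<k$,
with coefficients smooth in~$p'$.
Choose $k_0\geqslant0$ such that $\hat{\mathrm T}_p$ is injective in all degrees $k>k_0$, and put $\mathbf j:=(\mathrm Q_k)_{k\leqslant k_0}$.
The first derivatives of~$\mathbf j$ with respect to~$p'$ are linear in a finite jet of the solution.
Hence they are linear in $(\mathrm Q_k)_{k\leqslant k_1}$ for some~$k_1$.
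For $p'$ close to~$p$, the map~$\hat{\mathrm T}_{p'}$ is still injective in the finitely many degrees $k_0<k\leqslant k_1$.
So the corresponding components are linear functions of~$\mathbf j$ with smooth coefficients.
We obtain a closed linear system ${\rm d}\mathbf j=\Theta\,\mathbf j$ near~$p$.

If the Taylor series at~$p$ is zero, then $\mathbf j$, and with it the solution, vanishes near~$p$.
The set of points with zero Taylor series is thus both open and closed in~$\Omega$.
\end{proof}

\subsection{Maximal generalized symmetry}

We need a theorem of Barilari and Boarotto~\cite{bb}, which extends a sub-Riemannian result of Agrachev~\cite{agrachev}.
We state the case without potential.
\emph{Consider a smooth control system $\dot x=X_0+\sum v_aX_a$ on $[0,1]$ with a fixed initial point and the cost $\frac12\|v\|_{L^2}^2$.
Suppose that the Lie algebra generated by the fields $(\ad X_0)^jX_a$, $j\geqslant0$, $a\geqslant1$, spans each tangent space,
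and that the trajectories of any bounded family of controls remain in a compact set.
Then the minimal cost~$S(x)$ of reaching~$x$ at time~$1$ is smooth on a nonempty open subset of the attainable set.}

\begin{lemma}\label{lem:Linearization}
For each~$p$ there is a quadratic equation~$\mathcal Q$ of defect zero such that
$\dim\mathscr I^m_p\leqslant\dim\Upsilon^m(\mathcal Q)$ for all~$m$.
Its coefficients are analytic, and $A=\sum_{a=1}^r\sigma_a\sigma_a^{\mathsf T}$ with analytic, pointwise linearly independent vectors~$\sigma_a(t)$.
\end{lemma}

\begin{proof}
On~$\mathfrak n'$, consider the control system $\dot x=X_0+\sum v_a\hat X_a$, $x(0)=0$.
It is triangular: the derivative of each coordinate is affine in~$v$ and involves only coordinates of smaller weight.
Hence the trajectories exist for all $v\in L^2$ and are uniformly bounded for bounded families of controls.
Moreover, the endpoint map ${\rm End}\colon v\mapsto x(1)$ is smooth and weakly sequentially continuous.
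In particular, every attainable point is reached by a minimizing control.
The fields $(\ad X_0)^j\hat X_a$ generate~$\mathfrak n'$, so $S$ is smooth on a nonempty open set~$O$.

Let $v$ be a minimizing control for a point of~$O$.
The function $v'\mapsto\frac12\|v'\|^2-S({\rm End}\,v')$ is smooth and nonnegative near~$v$ and vanishes at~$v$.
Its differential at~$v$ is therefore zero, which is the Lagrange multiplier rule in normal form.
Thus, the trajectory is the projection of a solution of the Hamiltonian system with the Hamiltonian
$\langle\psi,X_0\rangle+\frac12\sum\langle\psi,\hat X_a\rangle^2$.
The substitution $\psi=-2\xi$ turns this system into~\eqref{eq:Ham} with $h$ from~\eqref{eq:hNil}.
Let $\phi_t$ be the flow of the latter system.
We have shown that the image of the map sending~$\xi$ to the $x$-component of $\phi_1(0,\xi)$ contains~$O$.
By Sard's theorem, this map has an invertible differential at some~$\xi_*$.

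The solution $(x(t),\xi(t)):=\phi_t(0,\xi_*)$ is analytic on an open interval $I\supset[0,1]$.
Let $h_2(t,\cdot)$ be the quadratic term of the Taylor expansion of~$h$ at $(x(t),\xi(t))$,
and let $\mathcal Q$ be the equation $u_t=\Op(h_2)u$.
It has the stated form, with $\sigma_a(t)=\hat X_a(x(t))$.
Its flow~$\Phi_t$ is the differential of~$\phi_t$ at $(0,\xi_*)$.
The choice of~$\xi_*$ means that $\Pi_0\cap\Pi_1=\{0\}$, so $\delta(I)=0$ by Lemma~\ref{lem:Span}.

A first integral $q\in\mathscr I^m_p$ is determined by $q(0,\cdot)$.
For $q\ne0$, let $f$ be the lowest nonzero term of the Taylor expansion of $q(0,\cdot)$ at $(0,\xi_*)$.
Since $q(t,\phi_t(\cdot))=q(0,\cdot)$, the lowest Taylor term of $q(t,\cdot)$ at $(x(t),\xi(t))$ is $f\circ\Phi_t^{-1}$.
Like $q$ itself, this term has degree at most~$m$ in~$\xi$.
Hence $\Op(f\circ\Phi_t^{-1})\in\Upsilon^m(\mathcal Q)$ by Lemma~\ref{lem:Weyl}.
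The lowest terms of the elements of a finite-dimensional space of polynomials span a space of the same dimension,
which gives the inequality.
\end{proof}

\begin{theorem}\label{thm:Comparison}
Let \eqref{eq:L} be an evolution equation on a connected open set of regular points.
Then $\Sigma=\Lambda\ltimes\Sigma^{-\infty}$, and there is a partition~$\lambda$ of~$n$ into $r$ parts such that
\[
\dim\Lambda^m\leqslant\dim\Lambda^m(\mathcal F_\lambda)\leqslant\frac1{n+1}\binom{n+m}n\binom{n+m+1}n
\quad\mbox{for all}\quad m\in\mathbb N_0.
\]
For all $n$ and~$m$, the last value is attained by the heat equation.
\end{theorem}

\begin{proof}
The spaces~$\mathscr I^m_p$ are finite-dimensional by Lemma~\ref{lem:Linearization} and Theorem~\ref{thm:Quadratic}.
Fix~$p$. Lemmas~\ref{lem:Leading} and~\ref{lem:Linearization} give
\begin{gather}\label{eq:Chain}
\dim\Upsilon^m\leqslant\dim\mathscr I^m_p\leqslant\dim\Upsilon^m(\mathcal Q).
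\end{gather}

The equation~$\mathcal Q$ is itself of the form~\eqref{eq:L}, with $X_a=\sigma_a\cdot\p_x$ and $Y=\p_t-(Bx)\cdot\p_x$.
For any $\sigma=\sigma(t)$, we have $[Y,\sigma\cdot\p_x]=(\dot\sigma+B\sigma)\cdot\p_x$.
Suppose that a covector in~$\R^n$ annihilates all the fields $(\ad Y)^jX_a$ at a time~$t_1$.
Extend it to a solution of $\dot\xi=B^{\mathsf T}\xi$.
Then the analytic functions $\xi\cdot\sigma_a$ vanish at~$t_1$ with all their derivatives.
Hence $A\xi=0$ on~$I$, and $\xi=0$ because the defect is zero.
So $\mathcal Q$ satisfies H\"ormander's condition.

Restrict~$\mathcal Q$ to a connected open set of its regular points.
The restriction is injective on~$\Upsilon^m(\mathcal Q)$, as noted in the proof of Theorem~\ref{thm:Quadratic}.
The fields $(\ad Y)^jX_a$ commute with each other.
By Lemma~\ref{lem:Abelian}, the nilpotent approximation of~$\mathcal Q$ at a point of this set is some~$\mathcal F_\lambda$.
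By Lemma~\ref{lem:Weyl}, the corresponding space of first integrals embeds in $\Upsilon^m(\mathcal F_\lambda)$.
The first inequality in~\eqref{eq:Chain}, applied to~$\mathcal Q$, now gives $\dim\Upsilon^m(\mathcal Q)\leqslant\dim\Upsilon^m(\mathcal F_\lambda)$.
The remaining claims are Theorem~\ref{thm:Dim} and Lemma~\ref{lem:Affine}.
\end{proof}

\begin{corollary}
If $r=1$ in Theorem~\ref{thm:Comparison}, then $\dim\Lambda^m\leqslant\dim\Lambda^m(\mathcal F_n)$ for all~$m$.
\end{corollary}

\begin{remark}\label{rem:Frobenius}
H\"ormander's condition cannot be dropped.
If it fails throughout an open set, then the Frobenius theorem gives, on a smaller open set,
a coordinate function~$\omega$ with $X_a\omega=Y\omega=0$.
This variable is a parameter in the equation, and all functions of~$\omega$ belong to~$\Upsilon^0$.
\end{remark}

\subsection{Maximal Lie symmetry}

Let $n=rl$ and $\lambda=(l,\dots,l)$.
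In addition to the constants and the $2n$ operators~\eqref{eq:P}, the equation~$\mathcal F_\lambda$ admits the rotations
$\sum_i(x_{ai}\p_{x_{a'i}}-x_{a'i}\p_{x_{ai}})$, $a<a'$,
and the operators $\p_t$, $[\p_t,\mathrm K]$ and $\mathrm K:=V+g$, where
\[
V=t^2\p_t+\sum_{a,i}\big((2i-1)tx_{ai}+(l^2-i^2)x_{a,i+1}\big)\p_{x_{ai}},\qquad
g=\frac{l^2}4\sum_a(x_{a1}^2+2t),
\]
cf.~\cite{aks,akt}.
Indeed, $[X_a,V]=tX_a$, $[Y,V]=2tY+l^2\sum x_{a1}X_a$ and $[\mathrm L,g]=l^2\sum x_{a1}X_a$,
so $[\mathrm L,\mathrm K]=2t\mathrm L$.
These symmetries span an algebra $({\rm sl}(2,\R)\oplus{\rm so}(r))\ltimes{\rm h}(n,\R)$,
where ${\rm h}(n,\R)$ is the Heisenberg algebra.
Its dimension is
\[
d_{n,r}:=2n+4+\tfrac12r(r-1).
\]
We use this notation whether or not $r$ divides~$n$.
The comparison of a symmetry algebra with that of a graded model follows the pattern of Tanaka's theory~\cite{tanaka}.
In the rest of this section, $\kappa=0$.

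\begin{lemma}\label{lem:Model}
We have $\dim\hat{\mathfrak g}_p\leqslant d_{n,r}$.
If equality holds, then the equation $\hat{\mathrm L}u=0$ is $\mathcal F_{(l,\dots,l)}$ with $n=rl$.
\end{lemma}

\begin{proof}
\emph{Step 1: finite dimension.}
The equation $\hat{\mathrm L}u=0$ is an evolution equation, and all its points are regular by left invariance.
Let $\mathrm Q=V+g\in\hat{\mathfrak g}_p$ and $\tau:=Vt$.
Commuting the relation $[\hat{\mathrm L},\mathrm Q]=\mu\hat{\mathrm L}$ with~$t$, we get $[\hat{\mathrm L},\tau]=-\mu$.
That is, $\hat X_a\tau=0$ and $\hat Y\tau=\mu$.
Hence $\mathrm Q\mapsto\mathrm Q+\tau\hat{\mathrm L}$ maps~$\hat{\mathfrak g}_p$ to the space~$\Upsilon^2$ of this equation.
The map is injective, as the second-order terms show.
By Theorem~\ref{thm:Comparison}, $\hat{\mathfrak g}_p$ is finite-dimensional.
If $\mu=0$, then $\tau$ is constant and $\mathrm Q-\tau\p_t\in\Upsilon^1$.
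Theorem~\ref{thm:Comparison} and Lemma~\ref{lem:FirstOrder} thus give
\begin{gather}\label{eq:MuZero}
\dim\{\mathrm Q\in\hat{\mathfrak g}_p\mid\mu=0\}\leqslant d_{n,r}-2.
\end{gather}

If $V=0$, then $\hat X_ag=\hat Yg=0$, so $g$ is constant.
The fields~$V$ therefore form a Lie algebra~$\mathfrak a$ of dimension $\dim\hat{\mathfrak g}_p-1$.
It contains the right-invariant fields and the Euler field $\mathcal E=\sum w_jz_j\p_{z_j}$, for which $\mu=2$.
Let $\mathfrak a=\bigoplus_k\mathfrak a_k$ be the grading by the eigenvalues of $\ad\mathcal E$.

\emph{Step 2: nonpositive degrees.}
The terms of orders two and one in the invariance condition give
\begin{gather}\label{eq:Conformal}
[\hat X_a,V]=\sum_{a'}C_{aa'}\hat X_{a'},\qquad C+C^{\mathsf T}=\mu\,{\rm id},\qquad
[\hat Y,V]=\mu\hat Y+\sum_a\nu_a\hat X_a
\end{gather}
with some functions~$C_{aa'}$ and~$\nu_a$.
In particular, $V$ preserves the filtration~$(E_j)$ on the group.

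Suppose that a nonzero $V\in\mathfrak a_k$ with $k<0$ vanishes at the origin, and take the least such~$k$.
The linearization of~$V$ at the origin preserves the filtration and maps~$\mathfrak n_j$ to~$\mathfrak n_{j-k}$, so it is zero.
The brackets of~$V$ with homogeneous right-invariant fields then vanish at the origin and have degrees less than~$k$.
Hence they are zero.
So $V$ is left-invariant and thus zero, a contradiction.
It follows that $\mathfrak a_-:=\bigoplus_{k<0}\mathfrak a_k$ consists exactly of the right-invariant fields, and $\mathfrak a_-\simeq\mathfrak n$.

A field $V\in\mathfrak a_0$ vanishes at the origin.
By homogeneity, $C$ and~$\mu$ in~\eqref{eq:Conformal} are then constant, and $\nu_a=0$.
If $C=0$, then $V$ is right-invariant and hence zero.
Thus, $\mathfrak a_0$ embeds in ${\rm co}(r)=\R\oplus{\rm so}(r)$.
The matrix~$C$ describes the linearization of~$V$ on~$\mathfrak n_1$, and so, up to sign, the action of~$V$ on~$\mathfrak a_{-1}$.
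Consequently, if $V\in\mathfrak a_0$ and $\ad V$ has real spectrum, then $V\in\R\mathcal E$.

In particular, the nilradical~$\mathfrak u$ of~$\mathfrak a$, which is a graded ideal, has $\mathfrak u_0=0$.
For the radical~$\mathfrak r$ and $k\ne0$, we have $\mathfrak r_k=[\mathcal E,\mathfrak r_k]\subseteq[\mathfrak a,\mathfrak r]\subseteq\mathfrak u$.
By Mostow's theorem~\cite{mostow}, a completely reducible group of automorphisms leaves some Levi factor invariant.
So $\mathfrak a$ has a graded Levi factor~$\mathfrak s$.

\emph{Step 3: the case $\mathfrak s\subseteq\mathfrak a_0$.}
Here $\mathfrak a=\mathfrak a_0\oplus\mathfrak u$.
For $V\in\mathfrak u$, the function~$\mu$ vanishes at the origin, since $V$ has no component of degree zero.
Left translations preserve~$\hat{\mathrm L}$.
They also preserve the ideal~$\mathfrak u$, because they are generated by~$\mathfrak a_-$.
Hence $\mu=0$ identically for $V\in\mathfrak u$, and $\mu$ is constant for every $V\in\mathfrak a$.
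By~\eqref{eq:MuZero}, $\dim\hat{\mathfrak g}_p\leqslant d_{n,r}-1$.

\emph{Step 4: the case $\mathfrak s\not\subseteq\mathfrak a_0$.}
The Killing form pairs~$\mathfrak s_k$ with~$\mathfrak s_{-k}$, so $\mathfrak s_{-k}\ne0$ for some $k>0$.
By the graded Jacobson--Morozov theorem, any nonzero $F\in\mathfrak s_{-k}$
belongs to an ${\rm sl}_2$-triple whose neutral element lies in~$\mathfrak s_0$.
This element has real spectrum, so it equals $\frac2k\mathcal E$.

If $k=1$ were possible, the representation theory of~${\rm sl}_2$ would give $\mathfrak a_{-2}=[F,\mathfrak a_{-1}]$,
contrary to~\eqref{eq:Transversal}.
Hence $\mathfrak s_{-1}=0$ and $\mathfrak a_{-1}\subseteq\mathfrak u$.
The algebra~$\mathfrak a_-$ is generated by $\mathfrak a_{-1}\oplus\mathfrak a_{-2}$ and does not lie in~$\mathfrak r$, so $\mathfrak s_{-2}\ne0$.
Thus, $\mathcal E$ itself is the neutral element of an ${\rm sl}_2$-triple.
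It follows that $\dim\mathfrak a_k=\dim\mathfrak a_{-k}$ for all~$k$, and
\[
\dim\hat{\mathfrak g}_p=1+2(n+1)+\dim\mathfrak a_0\leqslant d_{n,r}.
\]

The ${\rm sl}_2$-module~$\mathfrak u$ has no zero weight.
So all its weights are odd, and therefore it is abelian.
It contains the ideal of~$\mathfrak a_-$ generated by~$\mathfrak a_{-1}$.
Hence $\mathfrak n'$ is abelian, and the equation is some~$\mathcal F_\lambda$ by Lemma~\ref{lem:Abelian}.
In the case of equality, $\mathfrak a_0={\rm co}(r)$ acts irreducibly on~$\mathfrak n_1$.
By~\eqref{eq:Conformal}, it preserves the subspaces $\mathfrak n_1\cap\ker(\ad\hat Y)^j$.
So all parts of~$\lambda$ are equal.
\end{proof}

\begin{theorem}\label{thm:Lie}
Consider an equation~\eqref{eq:L}, not necessarily an evolution one,
that satisfies~\eqref{eq:Transversal} on a connected open set of regular points.
Then
\[
\dim\mathfrak g^{\rm ess}\leqslant2n+4+\tfrac12r(r-1).
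\]
If equality holds, then $n=rl$ for an integer~$l$,
and near each point the equation is reduced to $\mathcal F_{(l,\dots,l)}$ by a point transformation linear in~$u$.
Conversely, equality holds for $\mathcal F_{(l,\dots,l)}$.
\end{theorem}

\begin{proof}
The inequality follows from Lemmas~\ref{lem:Leading} and~\ref{lem:Model}.
The symmetries listed above then give the converse statement.

Suppose that equality holds, and fix~$p$.
Then $\hat{\mathrm L}u=0$ is the equation $\mathcal F_{(l,\dots,l)}$,
and every nonzero homogeneous element of~$\hat{\mathfrak g}_p$ is the lowest component of an element of~$\mathfrak g^{\rm ess}$.
In particular, there is a solution $(\mathrm Q,\mu)$ with lowest component $(\mathcal E,2)$.

We apply the deformation argument for Euler-like vector fields, cf.~\cite{blm}.
Let $\theta_\varepsilon$ be the dilation $z_j\mapsto\varepsilon^{w_j}z_j$, and put
\[
\mathrm L_\varepsilon:=\varepsilon^2\theta_\varepsilon^*\mathrm L,\qquad
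\mathrm Q_\varepsilon:=\theta_\varepsilon^*\mathrm Q,\qquad
\mu_\varepsilon:=\theta_\varepsilon^*\mu.
\]
Near the origin these families are smooth in $\varepsilon\in[0,1]$,
with $\mathrm L_0=\hat{\mathrm L}$, $\mathrm Q_0=\mathcal E$ and $\mu_0=2$.
They satisfy $\varepsilon\p_\varepsilon\mathrm L_\varepsilon=2\mathrm L_\varepsilon+[\mathcal E,\mathrm L_\varepsilon]$
and $[\mathrm L_\varepsilon,\mathrm Q_\varepsilon]=\mu_\varepsilon\mathrm L_\varepsilon$.
Therefore,
\[
\p_\varepsilon\mathrm L_\varepsilon=[\mathrm R_\varepsilon,\mathrm L_\varepsilon]+\chi_\varepsilon\mathrm L_\varepsilon,\qquad
\mathrm R_\varepsilon:=\frac{\mathcal E-\mathrm Q_\varepsilon}\varepsilon,\qquad
\chi_\varepsilon:=\frac{2-\mu_\varepsilon}\varepsilon,
\]
where $\mathrm R_\varepsilon$ and~$\chi_\varepsilon$ are smooth up to $\varepsilon=0$.
The vector part of~$\mathrm R_\varepsilon$ vanishes at the origin.
Hence the propagator~$\mathrm U_\varepsilon$ of the first-order equation $\p_\varepsilon u=\mathrm R_\varepsilon u$
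is defined on germs at the origin for all $\varepsilon\in[0,1]$.
It is a change of independent variables followed by multiplication by a positive function.
The $\varepsilon$-derivative of $\mathrm U_\varepsilon^{-1}\mathrm L_\varepsilon\mathrm U_\varepsilon$
is this same operator multiplied by a function.
Thus, $\mathrm U_1^{-1}\mathrm L\mathrm U_1$ equals~$\hat{\mathrm L}$ multiplied by a positive function.
\end{proof}

The class~$\mathcal U_n$ of~\cite{pkp} consists of the linear second-order equations with $1+n$ independent variables
whose second-order part has rank one and in which no variable is a parameter, even after a point transformation.
As usual in group analysis, we understand this condition locally.
Up to sign, such an equation is locally of the form~\eqref{eq:L} with $r=1$.
By Remark~\ref{rem:Frobenius}, its regular points form an open dense set.
The condition~\eqref{eq:Transversal} holds at these points, since otherwise $Y$ would be proportional to~$X_1$ on an open set.
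We obtain items~1 and~2 of the conjecture from~\cite{pkp}.

\begin{corollary}
The essential Lie invariance algebra of~$\mathcal F_n$ is ${\rm sl}(2,\R)\ltimes{\rm h}(n,\R)$, of dimension $2n+4$,
and ${\rm sl}(2,\R)$ acts irreducibly on the quotient of ${\rm h}(n,\R)$ by its center.
On a connected open set of regular points, any equation from~$\mathcal U_n$ has $\dim\mathfrak g^{\rm ess}\leqslant2n+4$.
If equality holds, then the equation is locally point-equivalent to~$\mathcal F_n$.
\end{corollary}

\begin{proof}
Only the irreducibility is not contained in Theorem~\ref{thm:Lie}.
It holds because $\ad\p_t$ acts on the span of the operators~\eqref{eq:P} as a single Jordan block of size~$2n$.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

The appearance of the Weyl algebra in~\cite{pkp} has two causes: the symbol of the equation is quadratic,
and the associated linear system is controllable.
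Neither the dimension nor the ${\rm sl}(2,\R)$-invariance matters for it.
What distinguishes the Kolmogorov equations is that every (ultra)parabolic evolution equation satisfying H\"ormander's condition
degenerates to one of them without losing symmetries of any order.

We have proved items~1, 2, 5 and~6 of the conjecture in~\cite{pkp}.
Corollary~\ref{cor:Flambda} reduces item~7, on generation by two elements, to a statement about ${\rm W}(n,\R)^{(-)}$ alone.
Items~3 and~4, on the complete point-symmetry group, are not considered here.

Several other questions remain.
We have no closed formula for $\dim\Lambda^m(\mathcal F_n)$ with $n\geqslant3$.
By Remark~\ref{rem:Casimir}, finding one amounts to describing the symbolic powers
of the ideal of binary forms of degree $2n-1$ with a root of multiplicity at least~$n$.
When $r$ does not divide~$n$, Theorem~\ref{thm:Lie} gives a strict inequality, and the exact maximum is not determined.
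Finally, the proof of Theorem~\ref{thm:Comparison} uses the semidefiniteness of the diffusion matrix twice,
in Lemmas~\ref{lem:Lefschetz} and~\ref{lem:Linearization}.
We do not know whether the bound $\mathrm N(n,m)$ holds for indefinite matrices as well.

\end{document}
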